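\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\hd}{\widehat{d}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Ja}{\operatorname{Ja}}
\newcommand{\ck}{\operatorname{ck}}
\newcommand{\wcl}[1]{\overline{#1}^{w^*}}
\newcommand{\wco}[1]{\overline{\co}^{w^*}#1}

\begin{document}

\title[Sharp forms of the theorems of James and Krein]{Boundaries and sharp quantitative forms of the theorems of James and Krein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the quantitative James theorem of Cascales, Kalenda and Spurn\'y by showing that only a small family of functionals has to be tested: {\it Let $D$ be a boundary of the dual unit ball of a Banach space $E$, let $H\subset E$ be bounded, and let $0\le c<\frac12\gamma(H)$, where $\gamma$ is the double limit measure of weak non-compactness. Then there are a sequence $(f_n)$ in $D$, a weak* cluster point $g$ of it and convex weights $\lambda_n$ such that $\sum\lambda_nf_n-g$ attains its maximum over $\wco H$ only at points whose distance to $E$ exceeds $c$.} This is the optimal quantitative form of a theorem of Pfitzner that was conjectured by Godefroy. We also lower the constant in the Granero--S\'anchez version of Krein's theorem from $5$ to the optimal value $3$, and we answer three questions of Cascales, Kalenda and Spurn\'y. Under the continuum hypothesis or Martin's axiom, the constant $3$ is valid for arbitrary boundaries in the bidual.
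\end{abstract}

\maketitle

\section{Introduction}

By James' theorem \cite{Ja}, a bounded subset $H$ of a real Banach space $E$ is relatively weakly compact as soon as every functional attains its supremum on $H$. This has been refined in two directions. Cascales, Kalenda and Spurn\'y \cite[Theorem 3.1]{CKS} made it quantitative: if $c<\frac12\gamma(H)$, then some functional attains its maximum over $\wcl H$ only at distance greater than $c$ from $E$. Pfitzner \cite[Theorem 4]{Pf2}, confirming a conjecture of Godefroy, showed that in the qualitative theorem it is enough to test the $\ell_1$-combinations of elements of a weak* compact norming set. Our main result contains both refinements.

\begin{thm}\label{main}
Let $E$ be a Banach space, $D$ a boundary of $B_{E^*}$, $H\subset E$ a bounded set and $0\le c<\frac12\gamma(H)$. Then there are a sequence $(f_n)$ in $D$, a weak* cluster point $g$ of $(f_n)$ and numbers $\lambda_n>0$ with $\sum\lambda_n=1$ such that the functional
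\[
x^*=\sum_{n=1}^\infty\lambda_nf_n-g
\]
has the following property: every $x^{**}\in\wco H$ with $x^{**}(x^*)=\sup x^*(H)$ satisfies $d(x^{**},E)>c$.
\end{thm}

We use the notation of \cite{CKS}; numbered references to \cite{CKS} and \cite{Pf2} follow the arXiv versions. Weak* closures of subsets of $E$ are taken in $E^{**}$. For nonempty sets we put $\hd(A,A')=\sup_{a\in A}d(a,A')$. A subset $B$ of a weak* compact convex set $K\subset X^*$ is a \emph{boundary} of $K$ if each $x\in X$ attains its maximum over $K$ at a point of $B$. Finally,
\[
\gamma(H)=\sup\bigl\{|\lim_i\lim_jh_i(x_j)-\lim_j\lim_ih_i(x_j)| : (h_i)\subset B_{E^*},\ (x_j)\subset H\bigr\},
\]
where only sequences for which all the limits exist are admitted.

The factor $\frac12$ is optimal, since $\gamma(B_{\ell_1})=2$. The cluster point $g$ cannot be replaced by an element of $D$, even qualitatively (Example~\ref{ex-graph}). For $E=C(L)$ the theorem says that purely atomic measures suffice. The proof in \cite{CKS} does not give this. Following Pryce \cite{Pr}, it passes to convex blocks, whose cluster points may be diffuse measures. We replace convex blocks by a random perturbation of the weights.

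Our second result concerns Krein's theorem. Granero \cite{Gr} for subspaces, and Granero and S\'anchez \cite{GS} for convex sets, proved the following inequality with the constant $5$. It is known that no constant below $3$ is possible (see \cite{Gr,GHM}). To our knowledge this gap has remained open.

\begin{thm}\label{three}
If $K\subset E^{**}$ is weak* compact and $C\subset E$ is convex, then
\[
\hd(\wco K,C)\le3\,\hd(K,C).
\]
\end{thm}

The natural statement to aim at is the same inequality for an arbitrary boundary in place of a compact set. We obtain it with the optimal constant, but not unconditionally.

\begin{thm}\label{general}
Let $K\subset E^{**}$ be weak* compact and convex, $B$ a boundary of $K$, and $C\subset E$ a convex set. Assume either that the support function of $K$ is weak* Borel on $E^*$, or that the continuum hypothesis or Martin's axiom holds. Then
\[
\hd(K,C)\le\hd(B,C)+2\,\hd(B,E)\le3\,\hd(B,C).
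\]
\end{thm}

We do not know whether the assumption can be dropped. The special case $K=B_{E^{**}}$, $C=E$ was settled, with constant $1$, in \cite{GHP}. Set-theoretic hypotheses appear only in Section~\ref{S-arb}.

We shall need four more quantities from \cite{CKS}.

\begin{definition}
Let $H\subset E$ be bounded. Then $\Ja_E(H)$ is the infimum of those $\ep>0$ for which each $x^*\in E^*$ takes the value $\sup x^*(H)$ at some point of $\wcl H$ within distance $\ep$ of $E$. Further, $\ck_E(H)$ is the supremum, over all sequences in $H$, of the infimum distance between the set of their weak* cluster points and $E$. Measuring distances to $H$ instead of $E$ gives $\Ja(H)$ and $\ck(H)$.
\end{definition}

By \cite[Corollary 3.5]{CKS}, for $H$ bounded and $C$ bounded and convex,
\begin{gather}
\gamma(H)\le2\Ja_E(H)\le2\ck_E(H),\label{chain1}\\
\ck_E(C)\le\ck(C)\le\hd(\wcl C,C)\le\gamma(C)\le2\Ja_E(C)\le2\Ja(C).\label{chain2}
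\end{gather}
These inequalities are not used in the proofs of the three theorems above.

Section~\ref{S-bar} contains the probabilistic lemma on which the paper rests. Theorem~\ref{main} is proved in Section~\ref{S-james} and Theorem~\ref{three} in Section~\ref{S-krein}. The examples in Section~\ref{S-ex} show that the results are sharp and answer three questions from \cite{CKS}. In Section~\ref{S-arb} we characterize the ultrafilters along which Simons' equality holds and complete the proof of Theorem~\ref{general}.

\section{Boundaries and barycenters}\label{S-bar}

In this section we show that, on countably many coordinates, a boundary carries representing measures up to a small uniform error. The two ingredients are classical: almost everywhere differentiability of convex functions, and Ekeland's variational principle \cite{Ek}.

Let $P\subset\ell_\infty$ be nonempty and bounded. Its support function $p(a)=\sup_{y\in P}\langle y,a\rangle$ is convex and Lipschitz on $\ell_1$. Its one-sided partial derivatives are uniformly bounded Borel functions. Hence
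\[
G(p)=\{a\in\ell_1: a_n>0\text{ and }\partial_np(a)\text{ exists for every }n\}
\]
is a Borel set. If $y\in P$ and $\langle y,a\rangle=p(a)$, then $p(a+te_n)\ge p(a)+ty_n$ for all real $t$. Therefore
\begin{equation}\label{unique}
a\in G(p),\ \ y\in P,\ \ \langle y,a\rangle=p(a)\quad\Longrightarrow\quad y_n=\partial_np(a)\text{ for all }n.
\end{equation}

\begin{lemma}\label{key}
For every $z\in P$ and $\delta>0$ there is a Borel probability $\nu$ on $G(p)$ such that $\int\partial_np\,d\nu\ge z_n-\delta$ for all $n$.
\end{lemma}

\begin{proof}
Let $\xi=(\xi_n)$ be a random element of $\ell_1$ with independent coordinates, $\xi_n$ being uniformly distributed on $(0,2^{-n})$. A convex function of one variable is differentiable outside a countable set. So, by Fubini's theorem, for each fixed $a$ in the positive cone $\ell_1^+$ we have $a+\xi\in G(p)$ almost surely. Put
\[
q(a)=\mathbb E\,p(a+\xi)-\langle z,a\rangle,\qquad a\in\ell_1^+.
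\]
This is a continuous function on a complete metric space. It is bounded below by $\mathbb E\langle z,\xi\rangle$, because $z\in P$. Ekeland's principle gives $a\in\ell_1^+$ such that $q(b)\ge q(a)-\delta\|b-a\|$ for all $b\in\ell_1^+$. Take $b=a+te_n$, divide by $t$ and let $t\downarrow0$. By dominated convergence,
\[
\mathbb E\,\partial_np(a+\xi)-z_n\ge-\delta .
\]
Thus the distribution of $a+\xi$ is the required measure.
\end{proof}

\begin{cor}\label{bary}
Let $K\subset X^*$ be weak* compact and convex, $B$ a boundary of $K$, and $(x_n)$ a bounded sequence in the Banach space $X$. Define $\pi\colon X^*\to\R^\N$ by $\pi(k)=(k(x_n))_n$. For every $z\in K$ and $\delta>0$ there is a Borel probability $\mu$ on $\R^\N$, carried by a $\sigma$-compact subset of $\pi(B)$, such that
\[
\Bigl|\int t_n\,d\mu(t)-z(x_n)\Bigr|\le\delta\qquad\text{for all }n.
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{key} to $P=\{(k(x_1),-k(x_1),k(x_2),-k(x_2),\dots):k\in K\}$ and to the point of $P$ given by $z$. If $a\in G(p)$, then $\sum(a_{2n-1}-a_{2n})x_n$ attains its maximum over $K$ at some $b\in B$. By \eqref{unique},
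\[
\partial_{2n-1}p(a)=b(x_n)=-\partial_{2n}p(a).
\]
So the Borel map $a\mapsto(\partial_{2n-1}p(a))_n$ sends $G(p)$ into $\pi(B)$, and the image $\mu$ of $\nu$ satisfies the required estimate. By Lusin's theorem, $\mu$ is carried by a $\sigma$-compact subset of $\pi(B)$.
\end{proof}

As a first application, we show that a boundary detects the full value of $\gamma$.

\begin{prop}\label{double}
Let $D$ be a boundary of $B_{E^*}$, let $H\subset E$ be bounded, and let $\gamma(H)>r>0$. Then there are a sequence $(f_n)$ in $D$ and $z\in\wco H$ such that $z(f_n-g)>r$ for every $n$ and every weak* cluster point $g$ of $(f_n)$.
\end{prop}

\begin{proof}
Choose $(x_j)\subset H$ and $(h_i)\subset B_{E^*}$ with
\[
\lim_i\lim_jh_i(x_j)-\lim_j\lim_ih_i(x_j)>r.
\]
Put $\pi(f)=(f(x_j))_j$ and $L=\pi(B_{E^*})$, a compact metrizable space. Corollary~\ref{bary} gives a $\sigma$-compact set $S\subset\pi(D)$ and probabilities $\mu_i$ carried by $S$ such that $|\int t_j\,d\mu_i-h_i(x_j)|\le1/i$ for all $i,j$. After passing to a subsequence, $(\mu_i)$ converges weakly to a probability $\mu$ on $L$. Then $\int t_j\,d\mu=\lim_ih_i(x_j)$ for each $j$.

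The coordinate functions are bounded in $L^2(\theta)$, where $\theta=\mu+\sum2^{-i}\mu_i$. By weak compactness and Mazur's theorem there are $y_j\in\co\{x_l:l\ge j\}$ such that the corresponding convex combinations $\psi_j$ of coordinate functions converge at each point of a Borel set $L_0$ of full $\theta$-measure. Here $\psi_j(\pi(f))=f(y_j)$. Let $\varphi$ denote the limit on $L_0$. By dominated convergence,
\[
\int\varphi\,d\mu=\lim_j\lim_ih_i(x_j),\qquad\int\varphi\,d\mu_i\ge\lim_jh_i(x_j)-\frac1i.
\]

Set $Q=S\cap L_0$. All $\mu_i$ are carried by $Q$, so $\mu$ is carried by $\overline Q$. For $t\in\overline Q$ let $\overline\varphi(t)$ be the infimum of $\sup\varphi(U\cap Q)$ over the neighborhoods $U$ of $t$. The function $\overline\varphi$ is bounded and upper semicontinuous, and $\overline\varphi\ge\varphi$ on $Q$. Hence
\[
\int\overline\varphi\,d\mu\ge\limsup_i\int\overline\varphi\,d\mu_i\ge\limsup_i\int\varphi\,d\mu_i>\int\varphi\,d\mu+r.
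\]
So $\overline\varphi(t)>\varphi(t)+r$ for some $t\in\overline Q\cap L_0$. Thus there are $f_n\in D$ with $\pi(f_n)\in Q$, $\pi(f_n)\to t$ and $\varphi(\pi(f_n))>\varphi(t)+r$.

Let $z$ be a weak* cluster point of $(y_j)$. Then $z(f)=\varphi(\pi(f))$ whenever $\pi(f)\in L_0$. Every weak* cluster point $g$ of $(f_n)$ satisfies $\pi(g)=t$, and the conclusion follows.
\end{proof}

Double limit estimates pass to convex hulls \cite[Theorem 3.3]{CMR}. Hence the proof also shows that $\gamma(H)$ does not change if only functionals from $D$ are used in its definition. The estimates of this kind in \cite{AC} and \cite[Section 2]{Ha} lose a factor $2$.

\section{James' theorem with few test functionals}\label{S-james}

For an infinite set $N\subset\N$, let $N^*$ be the compact space of free ultrafilters on $\N$ that contain $N$. Given a sequence $(f_n)$ in $B_{E^*}$ and $u\in\N^*$, we write $g_u$ for its weak* limit along $u$. The map $u\mapsto g_u$ is weak* continuous, and its range is the set of cluster points of $(f_n)$. Since $\|f_n-g_u\|\le2$ and $\lim_u(f_n-g_u)(x)=0$ for $x\in E$, we have
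\begin{equation}\label{basic}
\lim_uk(f_n-g_u)\le2\,d(k,E),\qquad k\in E^{**}.
\end{equation}

From Pryce \cite[Lemma 2]{Pr} we borrow the idea of passing to a subsequence for which the support function does not distinguish between cluster points. We do this by means of the following standard fact.

\begin{lemma}\label{borel}
Every Borel map $\Phi$ from $\N^*$ to a separable metrizable space is constant on $N^*$ for some infinite $N\subset\N$.
\end{lemma}

\begin{proof}
Borel sets have the Baire property, so the restriction of $\Phi$ to some dense $G_\delta$ set $W$ is continuous. Fix $u_0\in W$. The set $\{u\in W:\Phi(u)=\Phi(u_0)\}$ is $G_\delta$ in $\N^*$. Hence it contains $\bigcap_iN_i^*$ for some decreasing sequence of sets $N_i\in u_0$. Take an infinite set $N$ that is almost contained in each $N_i$.
\end{proof}

\begin{thm}\label{core}
Let $K\subset E^{**}$ be a weak* compact convex set whose support function $p(f)=\max_{k\in K}k(f)$ is weak* Borel on $E^*$. Let $(f_n)\subset B_{E^*}$, $z\in K$ and $r>2c\ge0$ satisfy
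\[
z(f_n-g_u)\ge r\qquad\text{for all }n\in\N,\ u\in\N^*.
\]
Then there are $u\in\N^*$ and $\lambda_n>0$ with $\sum\lambda_n=1$ such that $d(k,E)>c$ whenever $k\in K$ maximizes $\sum\lambda_nf_n-g_u$ over $K$.
\end{thm}

\begin{proof}
For $u\in\N^*$ let $P_u=\{(k(f_n-g_u))_n:k\in K\}\subset\ell_\infty$. Its support function is
\[
p_u(a)=p\Bigl(\sum_na_n(f_n-g_u)\Bigr),\qquad a\in\ell_1.
\]
For fixed $a$ this is a Borel function of $u$. Apply Lemma~\ref{borel} to $u\mapsto(p_u(a))_{a\in A}$, where $A$ is a countable dense subset of $\ell_1$. Since each $p_u$ is continuous, we obtain an infinite set $N$ such that $p_u$ is one and the same function $p_*$ for all $u\in N^*$.

Choose $\delta>0$ with $r-\delta>2c$. Lemma~\ref{key}, applied to any $P_u$ with $u\in N^*$, gives a probability $\nu$ on $G(p_*)$ such that $\int\partial_np_*\,d\nu\ge r-\delta$ for all $n$. By Fatou's lemma,
\[
\int\limsup_{n\in N}\partial_np_*\,d\nu\ge r-\delta>2c.
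\]
So there are $a\in G(p_*)$ and $u\in N^*$ with $\lim_u\partial_np_*(a)>2c$. The ultrafilter $u$ has been chosen after $a$, but we still have $p_u=p_*$.

Put $\lambda_n=a_n/\|a\|$. If $k\in K$ maximizes $\sum\lambda_nf_n-g_u$, then it maximizes $\sum a_n(f_n-g_u)$. By \eqref{unique}, $k(f_n-g_u)=\partial_np_*(a)$ for all $n$. Now \eqref{basic} gives $d(k,E)>c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $r$ with $2c<r<\gamma(H)$, and take $(f_n)$ and $z$ from Proposition~\ref{double}. The support function of $K=\wco H$ is $f\mapsto\sup f(H)$, which is weak* lower semicontinuous. So Theorem~\ref{core} applies.
\end{proof}

\begin{cor}\label{atomic}
Let $L\subset B_{E^*}$ be weak* compact, with $\|x\|=\max_{f\in L}|f(x)|$ for all $x\in E$. Let $H\subset E$ be bounded and $\ep\ge0$. Suppose that each functional $\sum a_nf_n$ with $a\in\ell_1$ and $f_n\in L$ attains its maximum over $\wco H$ at a point within distance $\ep$ of $E$. Then $\gamma(H)\le2\ep$.
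\end{cor}

\begin{proof}
Otherwise apply Theorem~\ref{main} with $D=L\cup(-L)$ and $c=\ep$. As $D$ is weak* closed, $g\in D$, and we get a contradiction.
\end{proof}

The choice $L=B_{E^*}$ gives \cite[Theorem 3.1]{CKS}, and $\ep=0$ gives \cite[Theorem 4]{Pf2}. The latter implies Pfitzner's solution \cite{Pf1} of the boundary problem, as explained in \cite[\S5]{Pf2}. So we have also obtained a proof of that theorem which does not use Rosenthal's $\ell_1$-theorem.

\section{The best constant in Krein's theorem}\label{S-krein}

Throughout this section $M\subset E^{**}$ is a nonempty bounded set and $C\subset E$ is a nonempty convex set. The induction in the next lemma is the usual one, see \cite{Gr} and \cite[Proposition 2.2]{CKS}. What matters is that the final estimate holds for all cluster points at once.

\begin{lemma}\label{sep}
Suppose that $r>0$ and $\hd(\wco M,C)>\hd(M,C)+r$. Then there are $M_0\subset M$, $z\in\wco{M_0}$, $(f_n)\subset B_{E^*}$ and $t\in\R$ such that
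\[
z(f_n)\ge t+r\quad\text{and}\quad k(g_u)\le t
\]
for all $n\in\N$, $u\in\N^*$ and $k\in\wco{M_0}$.
\end{lemma}

\begin{proof}
Choose $\alpha>\hd(M,C)$ and $y\in\wco M$ with $d(y,C)>\alpha+r$. For each $k\in M$ fix $x_k\in C$ with $\|k-x_k\|<\alpha$. The Hahn--Banach theorem gives a norm one $\psi\in E^{***}$ and $s\in\R$ with $\sup\psi(C)<s$ and $\psi(y)>s+\alpha+r$. Put $t=s+\alpha$.

Suppose that $f_1,\dots,f_{n-1}$ and finite sets $F_1,\dots,F_{n-1}\subset M$ have been chosen. By Goldstine's theorem there is $f_n\in B_{E^*}$ such that
\[
y(f_n)>t+r,\qquad f_n(x_k)<s\quad\text{for }k\in F_1\cup\dots\cup F_{n-1}.
\]
As $y\in\wco M$, there are a finite set $F_n\subset M$ and $z_n\in\co F_n$ with $z_n(f_m)>t+r$ for all $m\le n$.

Let $M_0=\bigcup F_n$ and let $z$ be a weak* cluster point of $(z_n)$. Then $z(f_n)\ge t+r$ for all $n$. For $k\in M_0$ and $u\in\N^*$ we have $g_u(x_k)\le s$, hence $k(g_u)\le t$. Since $g_u\in E^*$, this inequality extends to $\wco{M_0}$.
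\end{proof}

\begin{thm}\label{krein}
$\hd(\wco M,C)\le\hd(M,C)+2\,\hd(\wcl M,E)$.
\end{thm}

\begin{proof}
Let $r$, $M_0$, $z$, $(f_n)$ and $t$ be as in Lemma~\ref{sep}. The point $z$ is the barycenter of a Radon probability on $\wcl{M_0}$. By Fatou's lemma, some $k\in\wcl{M_0}$ satisfies $\limsup_nk(f_n)\ge t+r$. Choose $u\in\N^*$ with $\lim_uk(f_n)\ge t+r$. Since $k(g_u)\le t$, inequality \eqref{basic} gives $r\le2\,d(k,E)\le2\,\hd(\wcl M,E)$.
\end{proof}

Theorem~\ref{three} is the case $M=K$. If $K\cap C$ is weak* dense in $K$, then the choice $M=K\cap C$ recovers the known constant $2$ for that situation \cite{FHMZ,Gr,GS}.

Next we replace $\wcl M$ by a boundary.

\begin{thm}\label{krein-b}
Let $B$ be a boundary of $K=\wco M$. If the support function of $K$ is weak* Borel, then
\begin{equation}\label{star}
\hd(K,C)\le\hd(M,C)+2\,\hd(B,E).
\end{equation}
\end{thm}

\begin{proof}
Otherwise Lemma~\ref{sep} applies with some $r>2\,\hd(B,E)$, and then $z(f_n-g_u)\ge r$ for all $n$ and $u$. By Theorem~\ref{core} with $c=\hd(B,E)$, some functional does not attain its maximum over $K$ on $B$. This is a contradiction.
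\end{proof}

Since $K=\wco B$, we may take $M=B$. This proves Theorem~\ref{general} under its first assumption. For bounded $C$, the choice $M=C$ gives \cite[Theorem 1.1]{CKS}.

\section{Examples}\label{S-ex}

The first example shows that Theorem~\ref{main} needs a functional from outside $D$. It also shows that the compact set in Corollary~\ref{atomic} cannot be replaced by a boundary.

\begin{example}\label{ex-graph}
There are a non-reflexive space $E$ and a boundary $D$ of $B_{E^*}$ such that every functional $\sum a_nf_n$ with $a\in\ell_1$ and $f_n\in D$ attains its norm.
\end{example}

\begin{proof}
We build a set $V$ in $\omega_1$ stages, together with a symmetric function $\sigma\colon V\times V\to\{-1,1\}$. At each stage, for every countable set $S$ of earlier points and every $\eta\in\{-1,1\}^S$, we add a new point $v$ with $\sigma(v,s)=\sigma(s,v)=\eta(s)$ for $s\in S$. All unspecified values are $1$. In the end, every sign pattern on a countable subset of $V$ is the restriction of some $\sigma(v,\cdot)$.

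Hence $D=\{\sigma(v,\cdot):v\in V\}$ is a boundary of the dual ball of $E=\ell_1(V)$. Let $x^*=\sum a_n\sigma(v_n,\cdot)$, where we may assume that the $v_n$ are distinct. Choose $v$ with $a_n\sigma(v,v_n)=|a_n|$ for all $n$. Then $x^*(e_v)=\sum|a_n|\ge\|x^*\|$.
\end{proof}

The remaining examples use one construction, a variant of that of Granero, H\'ajek and Montesinos \cite{GHM}. Let $I_m$ be the family of $m$-element subsets of $\{1,\dots,m4^m\}$. Put $\Gamma=\bigcup_{m\ge1}I_m$ and $\Gamma_m=I_1\cup\dots\cup I_m$. Equip $J=\prod_m\{1,\dots,m4^m\}$ with the product of the uniform probabilities, and for $j\in J$ set
\[
A_j=\bigcup_m\{S\in I_m:j_m\notin S\}.
\]
A given element of $I_m$ belongs to $A_j$ with probability $1-4^{-m}$. On the other hand, $l$ of the sets $A_j$ never cover $I_m$ if $m\ge l$. So there is a free ultrafilter $u$ on $\Gamma$ that contains no $A_j$. Let $\mathcal A$ be the family of all subsets of the sets $A_j$. It is compact in $\{0,1\}^\Gamma$, and its finite members are dense in it.

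For the rest of this section let $E=\{x\in C(\beta\Gamma):x(u)=0\}$. Its dual consists of the Radon measures on $\beta\Gamma\setminus\{u\}$. Thus every bounded Borel function $\varphi$ on this space defines an element of $E^{**}$ of norm $\sup|\varphi|$, and
\[
d(\varphi,E)\ge\bigl|\lim_u\varphi|_\Gamma\bigr|.
\]
For $A\subset\Gamma$, the function $\chi_A$ vanishes on $\beta\Gamma\setminus\Gamma$, and the map $A\mapsto\chi_A\in E^{**}$ is weak* continuous. If $A\notin u$ and $\overline A$ is its closure in $\beta\Gamma$, then
\[
\chi_{\overline A}\in E,\qquad\|\chi_A-\tfrac12\chi_{\overline A}\|\le\tfrac12.
\]
Finally, the barycenter
\[
\zeta=\int_J\chi_{A_j}\,dj=\sum_m(1-4^{-m})\chi_{I_m}
\]
lies in $\wco{\{\chi_A:A\in\mathcal A\}}$, and $\lim_u\zeta|_\Gamma=1$.

\begin{example}
For each $\alpha\in[0,1]$ there is a bounded set $M\subset E^{**}$ with
\[
\hd(M,E)=\alpha,\qquad\hd(\wcl M,E)=1,\qquad\hd(\wco M,E)=\alpha+2.
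\]
Thus Theorem~\ref{krein} is sharp. For $\alpha=1$, the set $\wcl M$ shows that the constant $3$ in Theorems~\ref{three} and~\ref{general} is optimal.
\end{example}

\begin{proof}
Let $M=\{\alpha+2\chi_A:A\in\mathcal A\text{ finite}\}$. Then $\hd(M,E)\le\alpha$. The points of $\wcl M$ are the functions $\alpha+2\chi_A$ with $A\in\mathcal A$, and
\[
\|\alpha+2\chi_A-(\alpha+1)\chi_{\overline A}\|\le1.
\]
The point $\alpha+2\zeta\in\wco M$ has distance at least $\alpha+2$ from $E$. By Theorem~\ref{krein}, all three estimates are equalities.
\end{proof}

Questions 4.2 and 5.7 of \cite{CKS} ask whether $\hd(\wco H,\co H)=\hd(\wcl H,\co H)$ for bounded $H$, and whether $\Ja(C)=\ck(C)$ for bounded convex $C$. Both equalities can fail by the largest possible factor.

\begin{example}
There is a bounded set $H\subset E$ such that, for $C=\co H$,
\[
\Ja(C)=\hd(\wcl H,C)=\tfrac12,\qquad\ck(C)=\hd(\wcl C,C)=1.
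\]
\end{example}

\begin{proof}
Let $H=\{\chi_A:A\in\mathcal A\text{ finite}\}\cup\frac12B_E$. Then
\[
\wcl H=\{\chi_A:A\in\mathcal A\}\cup\tfrac12B_{E^{**}},
\]
and every point of this set is within distance $\frac12$ of $\frac12B_E\subset C$. As $\wcl H$ is a boundary of $\wcl C$, we get $\Ja(C)\le\hd(\wcl H,C)\le\frac12$. The functions $\zeta\chi_{\Gamma_m}=\int\chi_{A_j\cap\Gamma_m}\,dj$ belong to $C$ and converge weak* to $\zeta$. Hence $\ck_E(C)\ge1$, and \eqref{chain2} gives the rest.
\end{proof}

After Proposition 2.1 of \cite{CKS} it is asked whether passing to the convex hull can decrease $\Ja_E$. It can, by a factor arbitrarily close to $2$. By \eqref{chain1} and the inequality $\Ja_E(H)\le\gamma(H)$ from \cite[Proposition 2.2]{CKS}, no larger factor is possible.

\begin{example}
Let $F=E\oplus_\infty\R$ and $\ep>0$. There is a bounded set $H\subset F$ with $\Ja_F(H)\ge1$ and $\Ja_F(\co H)\le\frac12(1+\ep)$.
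\end{example}

\begin{proof}
Put $c_m=1+\ep2^{-m}$ and
\[
L_m=\{(\pm c_m\chi_{\Gamma_m\cup A},-4^{-m}):A\in\mathcal A\}\subset F^{**}.
\]
Let $H$ consist of the points of all $L_m$ that come from finite sets $A$. Then $\wcl H$ is the union of the sets $L_m$ and the two points $(\pm\chi_\Gamma,0)$. The points of $L_m$ are within distance $\frac12(1+\ep)$ of $F$. The last coordinate attains its maximum over $\wcl H$ only at $(\pm\chi_\Gamma,0)$, so $\Ja_F(H)\ge1$.

Now let $(\mu,t)\in F^*$. If its maximum over $\wcl H$ is attained on some $L_m$, there is nothing to prove. So assume that it is not. Then the maximum equals $s=|\mu(\Gamma)|$. By averaging over $J$, for each $m$ we find $j$ with
\[
|\mu|\bigl(\Gamma\setminus(\Gamma_m\cup A_j)\bigr)\le4^{-m}\|\mu\|.
\]
Hence
\[
s\ge(1+\ep2^{-m})(s-4^{-m}\|\mu\|)-4^{-m}|t|\qquad\text{for all }m,
\]
which forces $s=0$. The maximum is therefore also attained at the origin, which is the midpoint of the two points $(\pm\chi_\Gamma,0)$ and so lies in $\wco H$.
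\end{proof}

\section{The case of an arbitrary boundary}\label{S-arb}

In the proof of Theorem~\ref{core} the ultrafilter was chosen after the measure, and this is why the support function had to be regular. Here we reverse the order by using a special ultrafilter. The following is a form of the Fatou, or Fubini, property of filters studied in \cite{So,HM}.

\begin{definition}
A compact family $\mathcal T\subset\{0,1\}^\N$ of subsets of $\N$ is \emph{thick} if it carries a Borel probability $\mu$ with $\inf_n\mu\{A:n\in A\}>0$. A free ultrafilter on $\N$ is a \emph{Fatou ultrafilter} if it meets every thick family.
\end{definition}

Such ultrafilters exist under the continuum hypothesis and under Martin's axiom, by the usual tower construction. Indeed, enumerate the thick families as $(\mathcal T_\alpha)_{\alpha<\mathfrak c}$. By Fatou's lemma, every infinite set has infinite intersection with some member of $\mathcal T_\alpha$. Under either axiom, an almost decreasing sequence of fewer than $\mathfrak c$ infinite sets has an infinite pseudo-intersection. So we can construct an almost decreasing sequence $(N_\alpha)_{\alpha<\mathfrak c}$ of infinite sets, with $N_\alpha$ contained in a member of $\mathcal T_\alpha$. Any free ultrafilter containing all $N_\alpha$ is a Fatou ultrafilter.

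With $\limsup$ in place of $\lim_u$, condition (ii) below is Simons' equality \cite{Si}.

\begin{thm}\label{simons}
For a free ultrafilter $u$ on $\N$ the following are equivalent.
\begin{itemize}
\item[(i)] $u$ is a Fatou ultrafilter.
\item[(ii)] Whenever $X$ is a Banach space, $B$ is a boundary of a weak* compact convex set $K\subset X^*$, and $(x_n)$ is a bounded sequence in $X$,
\[
\sup_{b\in B}\lim_ub(x_n)=\sup_{k\in K}\lim_uk(x_n).
\]
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). Let $z\in K$ and $\lim_uz(x_n)>c>c'$. By changing the sequence outside a member of $u$, we may assume that $z(x_n)>c$ for all $n$. Take $\mu$ from Corollary~\ref{bary} with $\delta=(c-c')/2$. The coordinates are uniformly bounded on $\pi(B)$, so there is $\eta>0$ with $\mu\{t:t_n>c'\}\ge2\eta$ for all $n$. By Lusin's theorem there is a compact set $Q\subset\pi(B)$ with $\mu(Q)>1-\eta$ on which the map $t\mapsto\{n:t_n>c'\}$ is continuous. The image of $Q$ is a thick family, so it meets $u$. Thus $\lim_ub(x_n)\ge c'$ for some $b\in B$, and (ii) follows.

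Assume (ii), and let $\mathcal T$ be thick, as witnessed by $\mu$. The weak* compact set $B=\{\chi_A:A\in\mathcal T\}\subset\ell_1^*$ is a boundary of $K=\wco B$. The barycenter $z\in K$ of $\mu$ satisfies $\inf_nz(e_n)>0$. Hence $\lim_u\chi_A(n)>0$ for some $A\in\mathcal T$, that is, $A\in u$.
\end{proof}

The next result completes the proof of Theorem~\ref{general}. Its second part is a quantitative form of the boundary theorem of \cite{Pf1}. For a boundary $D$ of $B_{E^*}$ and a bounded set $H\subset E$ put
\[
\mathrm k_D(H)=\sup_{z\in\wcl H}\ \inf_{x\in E}\ \sup_{f\in D}|z(f)-f(x)|.
\]
This quantity vanishes when $H$ is relatively $\sigma(E,D)$-compact.

\begin{thm}
Suppose that there is a Fatou ultrafilter. Then the following hold in every Banach space $E$.
\begin{itemize}
\item[(i)] Inequality \eqref{star} is valid for every bounded $M\subset E^{**}$, every boundary $B$ of $K=\wco M$ and every convex $C\subset E$.
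\item[(ii)] $\frac12\gamma(H)\le\ck_E(H)\le\mathrm k_D(H)$ for every bounded $H\subset E$ and every boundary $D$ of $B_{E^*}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $u$ be a Fatou ultrafilter.

(i) Let $r$, $z$ and $(f_n)$ be as in Lemma~\ref{sep}. Apply Theorem~\ref{simons} in $X=E^*$ to the sequence $(f_n-g_u)$. Together with \eqref{basic}, it gives
\[
r\le\lim_uz(f_n-g_u)\le\sup_{b\in B}\lim_ub(f_n-g_u)\le2\,\hd(B,E).
\]

(ii) The first inequality is \eqref{chain1}. Let $(x_n)\subset H$, and let $z\in E^{**}$ be its weak* limit along $u$. For each $x\in E$, Theorem~\ref{simons} gives
\[
\|z-x\|=\sup_{f\in B_{E^*}}\lim_uf(x_n-x)=\sup_{f\in D}\bigl(z(f)-f(x)\bigr).
\]
Hence $d(z,E)\le\mathrm k_D(H)$.
\end{proof}

The existence of Fatou ultrafilters cannot be proved in ZFC. Cancino-Manr\'{\i}quez \cite{Ca} showed that the following is consistent: for every free ultrafilter $v$ on $\N$ and every proper $F_\sigma$ ideal $\mathcal I$ on a countable set $\Gamma$, there is $h\colon\N\to\Gamma$ with $h^{-1}(A)\notin v$ for all $A\in\mathcal I$. Take for $\mathcal I$ the ideal generated by the finite sets and the sets $A_j$ of Section~\ref{S-ex}. Then $\{h^{-1}(A_j):j\in J\}$ is a thick family that misses $v$.

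So in that model Simons' equality fails along every ultrafilter, and the method of this section is unavailable. This does not produce a counterexample to \eqref{star}, and the following problem remains open.

\begin{question}
Can Theorem~\ref{general} be proved in ZFC with no assumption on the support function?
\end{question}

\end{document}
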